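# Planning over Ternary Chains Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains [Domshlak and Dinitz, ECP 2001] are planning problems in which each variable reads only itself and its predecessor. Plan existence is known to be polynomial with two values per variable and NP-hard with five. We treat chains as lossy word transformers, adapting the compositional method that Chambart and Schnoebelen devised for leftist grammars. We prove (1) that plan existence is PSPACE-complete with three values, which settles its complexity for every domain size, and (2) that three-valued chains may require macro plans of exponential size, with no complexity assumption.

## 1 Introduction

Domshlak and Dinitz singled out chains when they classified planning problems by the shape of their causal graph [DD01]. A chain has variables $v_1,\dots,v_n$ over finite domains, and each action changes a single $v_i$ under a condition on $v_i$ and $v_{i-1}$. *Plan existence* asks whether a goal can be reached from a given initial state. The class of chains with at most $k$ values per variable is written $\mathbb C_n^k$.

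Few dependency structures are simpler, since information travels along one line and in one direction. Nevertheless, three values are enough to make shortest plans exponentially long [DD01].

The complexity of chains is only partly known. Plan existence is polynomial for $\mathbb C_n^2$ [BD03] and PSPACE-complete for arbitrary acyclic causal graphs [JJL14]. Giménez and Jonsson proved NP-hardness for chains, first with unbounded domains [GJ08] and then for $\mathbb C_n^5$ [GJ09]. For $k=3$ and $k=4$ they left open the complexity of plan existence, and also whether plans can be generated efficiently in the compressed form of *macros*. For $k\geq5$, their result leaves the gap between NP and PSPACE.

Their reductions pass a message along the chain, and spend values both on relaying the message and on remembering facts about it. A ternary variable that relays the values of its neighbour has no memory left. Moreover, no variable is ever obliged to move, so any part of a message may be lost anywhere.

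**Our Contribution.** We answer these questions. Plan existence for $\mathbb C_n^k$ is PSPACE-complete for every $k\ge3$ (Theorem 6.1), and some solvable instances of $\mathbb C_n^3$ only have macro plans of size $2^{\Omega(n)}$ (Theorem 7.1).

The method comes from the work of Chambart and Schnoebelen on leftist grammars [CS10]. There, a letter acts on its neighbour and is not itself affected. Derivations can therefore be put in a greedy order, and a grammar can be analysed as a composition of word transformers that are monotone for the subword ordering. We apply this idea to the *histories* of variables. One ternary variable can insert a letter into a history, or undo such an insertion, and these two operations do nearly all the work.

Several other ideas are borrowed. Our chains generate one exponentially long word and test whether another is a subword of it. For words given by arbitrary straight-line programs, this test was studied in [LL06, Loh11] and recently proved PSPACE-complete by Lohrey [Loh26]. We know no way of generating or testing arbitrary such words with ternary variables, so we prove hardness for words of a special shape (Lemma 6.4). That lemma is a restricted form of Lohrey's theorem, and our contribution is its realization by a ternary chain. Placing marks at subset sums goes back to [LL06], and Lemma 6.2 is in the spirit of formula evaluation in grid graphs [ABC+09]. Detecting losses by a final count is used in [GJ09] and in lower bounds for lossy channels [Sch02].

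**Outline of the Paper.** Sections 2 and 3 define words and chains. Section 4 views chains as transformers, and Section 5 builds the transformers we need. Section 6 encodes QBF, and Section 7 deals with macros. Two routine proofs are in the appendices.

## 2 Basic Definitions and Notations

**Words.** Let $\Sigma=\{a,b,c\}$. We write $|u|$ for the length of $u$ and $|u|_x$ for its number of $x$'s. We write $u\sqsubseteq v$ when $u$ is a scattered subword of $v$. A *factor* is a contiguous subword.

A *trace* is a word over $\Sigma$ that starts with $a$ and has no two equal adjacent letters. The set of traces that also end with $a$ is $W$.

**Blocks.** We use three *blocks*:
$$X=ab,\qquad Y=abc,\qquad Z=ac.$$
For a word $w$ over $\{X,Y,Z\}$, the trace $[w]\in W$ is obtained by spelling out the blocks and appending $a$. This map is injective. The length $|w|$ counts blocks. Words over $\{X,Z\}$ are *star words*. Words over $\{X,Y\}$ are *marked words*, and their $X$'s are *marks*.

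**Fact 2.1 (see App. A).** *Let $w,w'$ be marked words. Scan $w'$ from left to right, letting each $Y$ consume the next block of $w$, and letting each $X$ consume it only if it is an $X$. Then $[w]\sqsubseteq[w']$ iff the scan consumes all of $w$.*

**Relations.** The composition $R.R'$ of two relations applies $R$ first. Likewise, for maps, $\varphi;\psi$ applies $\varphi$ first.

## 3 Ternary Chains

### 3.1 Cells and Runs

A *cell* consists of a *goal* in $\Sigma$ and a nonempty set of *rules* $x\xrightarrow{r}y$, where $x,y,r\in\Sigma$ and $x\ne y$. Such a rule lets the cell move from $x$ to $y$ while its predecessor shows $r$. A *chain* is a sequence $C_1\cdots C_n$ of cells.

To run a chain on an *input* trace $u$, we place before it a cell $0$ that steps through the letters of $u$. All cells start at $a$, and one cell moves at each step. A run is *accepting* if, at its end, cell $0$ has gone through $u$ and every other cell shows its goal. The successive values of a cell form its trace. The trace of $C_n$ is the *output*.

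A *plan* is an accepting run on the one-letter input $a$, and a chain is *solvable* if it has a plan. On this input, cell $0$ never moves and can be dropped. Solvability is thus an instance of plan existence for $\mathbb C^3_n$.

### 3.2 Greedy Runs

For a single cell $C$, write $u\to_C v$ if $C$ has an accepting run with input $u$ and output $v$.

**Proposition 3.1.** *The chain $C_1\cdots C_n$ has an accepting run in which cells $0,\dots,n$ have traces $u_0,\dots,u_n$ iff $u_{i-1}\to_{C_i}u_i$ for all $i$.*

*Proof.* For "only if", project the run on cells $i-1$ and $i$.

For "if", take by induction a run of $C_1\cdots C_{n-1}$, and take a run witnessing $u_{n-1}\to_{C_n}u_n$. Consider the moves that $C_n$ makes under the $j$-th letter of $u_{n-1}$. Insert them in the first run as soon as cell $n-1$ has reached that letter. No cell reads $C_n$, so all other steps remain legal. ∎

In the run built here, a cell moves only when the later cells have finished using its current value. This is the counterpart of the greedy derivations of [CS10].

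## 4 Chains as Transformers

A *transformer* is a chain $\mathcal C$ whose last cell has goal $a$. It realizes the relation $R_{\mathcal C}\subseteq W\times W$ given by
$$u\mathrel{R_{\mathcal C}}v\iff\text{some accepting run on }u\text{ has an output }v'\sqsupseteq v.$$
It *accepts* $u$ if it has an accepting run on $u$, that is, if $u\mathrel{R_{\mathcal C}}a$.

**Proposition 4.1 (Closure).** *On $W$, we have $R_{\mathcal C}={\sqsupseteq}.R_{\mathcal C}.{\sqsupseteq}$.*

*Proof.* Closure on the right is built into the definition. If $u\sqsubseteq u'$, embed $u$ in $u'$ with first letter on first letter. A run on $u$ becomes a run on $u'$ in which the chain rests while cell $0$ shows the other letters. ∎

We write $\mathcal C.\mathcal D$ for the concatenation of two chains.

**Lemma 4.2 (Composition).** *For transformers $\mathcal C$ and $\mathcal D$, we have $R_{\mathcal C.\mathcal D}=R_{\mathcal C}.R_{\mathcal D}$.*

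*Proof.* For "$\subseteq$", use the trace of the last cell of $\mathcal C$ as the intermediate word.

Conversely, let $u\mathrel{R_{\mathcal C}}w\mathrel{R_{\mathcal D}}v$. Then $\mathcal C$ has an output $w'\sqsupseteq w$ on input $u$, and $w'\mathrel{R_{\mathcal D}}v$ by closure. Proposition 3.1 joins the two runs. ∎

## 5 Simple Transformers

### 5.1 Insertions and Deletions

Let $E$ be a set of words $xy$ with $x\neq y$. The *filter* $F_E$ is the cell with goal $a$ and rules $x\xrightarrow{y}y$ for $xy\in E$.

**Lemma 5.1.** *The outputs of $F_E$ on a trace $u$ are the traces $v\sqsubseteq u$ that end with the goal and whose two-letter factors lie in $E$. This remains true if the goal is changed.*

*Proof.* The cell acquires each letter while the input shows that same letter. Adjacent letters of $v$ differ, so the corresponding input positions increase strictly. Conversely, the cell can follow any embedding that sends first letter to first letter. ∎

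We write $F_X$ for the filter with $E=\{ab,ba\}$. Its outputs have the form $[X^i]$. We write $F_\star$ for the filter with $E=\{ab,ba,ac,ca\}$. Its outputs have the form $[w]$ with $w$ a star word.

Now let $\{x,y,z\}=\Sigma$. The map $\iota_{xy}:W\to W$ inserts $z$ in the middle of every factor $xy$. We associate two cells with it:

- $\mathrm{Del}_{xy}$ is the filter that allows every factor except $xy$;
- $\mathrm{Ins}_{xy}$ is $\mathrm{Del}_{xy}$ with the extra rule $x\xrightarrow{y}z$.

**Lemma 5.2 (see App. B).** *The map $\iota_{xy}$ is monotone for $\sqsubseteq$, and for $u,v\in W$,*
$$u\mathrel{R_{\mathrm{Ins}_{xy}}}v\iff v\sqsubseteq\iota_{xy}(u),\qquad\quad u\mathrel{R_{\mathrm{Del}_{xy}}}v\iff\iota_{xy}(v)\sqsubseteq u.$$

An *expansion* is a composition $\varphi=\iota_1;\cdots;\iota_k$ of such maps. Let $\varphi^\uparrow=\mathrm{Ins}_1\cdots\mathrm{Ins}_k$ and $\varphi^\downarrow=\mathrm{Del}_k\cdots\mathrm{Del}_1$ be the corresponding chains. Lemmas 4.2 and 5.2 give the following.

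**Corollary 5.3.** *Every expansion $\varphi$ is monotone. The transformer $\varphi^\uparrow$ relates $u$ to $v$ iff $v\sqsubseteq\varphi(u)$, and $\varphi^\downarrow$ relates $u$ to $v$ iff $\varphi(v)\sqsubseteq u$.*

### 5.2 Scaling

What an expansion inserts between two adjacent letters depends only on those letters. Hence it can be computed block by block. Let $\rho=\iota_{ab};\iota_{ac}$, and define
$$\sigma_2=\rho;\iota_{cb},\qquad\sigma_3=\rho;\rho;\iota_{cb}.$$
Their effect on blocks is as follows.

| input | $\rho$ | $\rho;\rho$ | $\sigma_2$ | $\sigma_3$ |
|---|---|---|---|---|
| $[X]=aba$ | $abcba$ | $abcbcba$ | $[YX]$ | $[YYX]$ |
| $[Y]=abca$ | $abcbca$ | $abcbcbca$ | $[YY]$ | $[YYY]$ |
| $[Z]=aca$ | $abca$ | $abcbca$ | $[Y]$ | $[YY]$ |

Let $\theta_{p,q}$ be the morphism from star words to marked words given by
$$Z\mapsto Y^p,\qquad X\mapsto Y^{q-1}X.$$
The expansions $\iota_{ac}$, $\sigma_2$ and $\sigma_3$ act on star words as $\theta_{1,1}$, $\theta_{1,2}$ and $\theta_{2,3}$ respectively. Following $\theta_{p,q}$ by $\sigma_r$ gives $\theta_{rp,rq}$.

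Every $\theta_{p,q}$ used below is obtained in this way, from $O(1+\log q)$ insertions. We give the morphism and the expansion the same name.

### 5.3 Duplication

Scaling does not multiply marks. For that purpose we use four morphisms on star words:
$$\mu_d:\ Z\mapsto ZZ,\ X\mapsto Z^dX\quad(d=0,1,2),\qquad\qquad\nu:\ Z\mapsto Z,\ X\mapsto XX.$$
Observe that $\theta_{1,2}(\mu_d(u))=\theta_{2,d+2}(u)$. Accordingly we set
$$\mathcal G_{\mu_d}=\theta_{2,d+2}^\uparrow\,.\,\theta_{1,2}^\downarrow\,.\,F_\star .$$
Exchanging $b$ and $c$ exchanges $X$ and $Z$. We let $\mathcal G_\nu$ be the result of this exchange in $\mathcal G_{\mu_0}$.

These transformers can make errors, but every error has a cost. Let $\|w\|_{p,q}=p|w|_Z+q|w|_X$. We say that $(p,q)$ *suits* $\mu_d$ if $p<q<2p$, and that it *suits* $\nu$ if $q<p<2q$.

**Lemma 5.4.** *Let $h\in\{\mu_0,\mu_1,\mu_2,\nu\}$ and let $u,v$ be star words.*

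1. *$[u]\mathrel{R_{\mathcal G_h}}[h(u)]$.*
2. *If $(p,q)$ suits $h$ and $[u]\mathrel{R_{\mathcal G_h}}[v]$, then $v=h(u)$ or $\|v\|_{p,q}<\|h(u)\|_{p,q}$.*

*Proof.* By symmetry we may assume $h=\mu_d$. By Lemma 5.1 and Corollary 5.3, $[u]\mathrel{R_{\mathcal G_h}}[v]$ is equivalent to
$$[\theta_{1,2}(v)]\sqsubseteq[\theta_{1,2}(h(u))].\tag{1}$$
This proves the first claim.

The trace $[\theta_{1,2}(w)]$ has $\beta(w)=|w|_Z+2|w|_X$ letters $b$. It has $\gamma(w)=|w|_Z+|w|_X$ letters $c$, and $\beta(w)+1$ letters $a$. Furthermore
$$\|w\|_{p,q}=(q-p)\,\beta(w)+(2p-q)\,\gamma(w),$$
and both coefficients are positive.

By (1), $\beta(v)\le\beta(h(u))$ and $\gamma(v)\le\gamma(h(u))$. If one inequality is strict, the weight drops. Otherwise the two sides of (1) have the same length and coincide. Then $v=h(u)$, because a word has at most one factorization over $\{Y,YX\}$. ∎

### 5.4 Counting

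Let $\bar\theta_{p,q}$ be the expansion $\theta_{p,q}$ with $b$ and $c$ exchanged. For $r=2,3$, set
$$\mathrm{Mul}_r=\theta_{r,r}^\uparrow\,.\,F_X,\qquad\mathrm{Div}_r=F_X\,.\,\bar\theta_{1,1}^\uparrow\,.\,\bar\theta_{r,r}^\downarrow\,.\,F_X.$$

**Lemma 5.5.** *Let $u\in W$.*

1. *$\mathrm{Mul}_r$ relates $[X^i]$ to $[X^j]$ iff $j\le ri$.*
2. *$\mathrm{Div}_r$ relates $u$ to $[X^j]$ iff $[X^{rj}]\sqsubseteq u$.*
3. *Given $N$ in binary, one can build in polynomial time a transformer $\mathrm{Test}_N$, with $O(\log(N+2))$ cells, that accepts $u$ iff $[X^N]\sqsubseteq u$.*

*Proof.* 1. The marked word $\theta_{r,r}(X^i)$ has length $ri$. Apply Fact 2.1.

2. We have $\bar\theta_{p,p}([X^i])=(acb)^{pi}a$. So the middle part of $\mathrm{Div}_r$ relates $[X^i]$ to $[X^j]$ iff $rj\le i$. Lemma 5.1 accounts for the two filters.

3. Let $F'_X$ be $F_X$ with goal $b$. Its outputs on $u$ are the words $(ab)^i$ with $i\ge1$ and $[X^i]\sqsubseteq u$. On input $(ab)^i$, the cell $F_X$ can output $[X^j]$ iff $j<i$. So $F'_X.F_X$ relates $u$ to $[X^j]$ iff $[X^{j+1}]\sqsubseteq u$. Now follow the binary digits of $N$, using
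$$\mathrm{Test}_0=F_X,\qquad\mathrm{Test}_{2N}=\mathrm{Div}_2.\mathrm{Test}_N\ \ (N\geq 1),\qquad\mathrm{Test}_{2N+1}=F'_X.F_X.\mathrm{Test}_{2N}.\qquad∎$$

Finally, the transformer $\mathrm{Src}$ has two cells. The first has the rule $a\xrightarrow{a}b$ and goal $b$. The second has the rules $a\xrightarrow{a}b$ and $b\xrightarrow{b}a$, and goal $a$. On input $a$, the outputs of $\mathrm{Src}$ are $a$ and $[X]$.

## 6 Encoding QBF with Ternary Chains

We now prove the main result.

**Theorem 6.1.** *Plan existence for $\mathbb C_n^k$ is PSPACE-complete for every $k\ge3$.*

For the upper bound, guess a plan step by step and apply Savitch's theorem. For the lower bound, fix a closed quantified Boolean formula
$$\Phi=\mathsf Q_n\xi_n\cdots\mathsf Q_1\xi_1\,\psi\qquad(n\ge1).$$
We turn $\Phi$ successively into a sequence of numbers, an affine function, a marked word and a chain.

### 6.1 Associating a Chain $\mathcal C_\Phi$ with $\Phi$

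**A sequence.** To *climb* a sequence of integers and blanks, start with $\delta=0$ and read the entries in order. Increment $\delta$ whenever the current entry equals $\delta$. The final value of $\delta$ is the *height* of the sequence. Let $\Delta=2^n$.

**Lemma 6.2.** *There is a sequence $s=(s_t)_{0\le t<2^{2n+1}}$ over $\{0,\dots,\Delta\}$, with last entry $\Delta$, whose height is $\Delta+1$ if $\Phi$ is true and is smaller otherwise. The entry $s_t$ is computable in polynomial time from $\Phi$ and $t$.*

*Proof.* Let $0\le i\le n$, and let $\alpha$ be a valuation of $\xi_{i+1},\dots,\xi_n$. We define a sequence $\tau_i(\alpha)$ of length $4^i$, made of blanks and of integers in $[0,2^i)$. Its height will be $2^i$ iff $\alpha$ satisfies $\mathsf Q_i\xi_i\cdots\mathsf Q_1\xi_1\psi$.

The single entry of $\tau_0(\alpha)$ is $0$ if $\alpha$ satisfies $\psi$, and a blank otherwise.

For $i>0$, let $H=2^{i-1}$. Let $\tau$ and $\tau'$ be the sequences of level $i-1$ for the two extensions of $\alpha$ to $\xi_i$. Let $U$ be $(0,1,\dots,H-1)$ padded with blanks to length $4^{i-1}$, and let $O$ consist of $4^{i-1}$ blanks. Writing "$+H$" for the addition of $H$ to all non-blank entries, set
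$$\tau_i(\alpha)=\begin{cases}\tau\cdot O\cdot O\cdot(\tau'+H)&\text{if }\mathsf Q_i=\forall,\\ \tau\cdot(U+H)\cdot U\cdot(\tau'+H)&\text{if }\mathsf Q_i=\exists.\end{cases}$$
After $\tau$, we have $\delta=H$ if the first extension satisfies its formula, and $\delta<H$ otherwise.

- In the universal case, nothing more happens if $\delta<H$. If $\delta=H$, the climb reaches $2H$ iff $\tau'$ has height $H$.
- In the existential case, $U+H$ takes $\delta=H$ to $2H$. If $\delta<H$, then $U+H$ has no effect and $U$ brings $\delta$ to exactly $H$. The climb then reaches $2H$ iff $\tau'$ has height $H$.

To obtain $s$, append $4^n$ blanks to $\tau_n$ and replace every blank with $\Delta$. Such entries act only when $\delta=\Delta$, so the height is as claimed. To compute $s_t$, follow the recursion along the base-4 digits of $t$. ∎

**An affine function.** Build in polynomial time a circuit of NAND gates, numbered $0,\dots,J-1$, that maps the $2n+1$ bits of $t$ to the $n+1$ bits of $s_t$. Give gate $j$ a value bit $g_j$ and a slack bit $e_j$. If $g$ and $g'$ are the bits that it reads, let
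$$\Gamma_j=g+g'+2g_j-e_j-2.$$
We always have $|\Gamma_j|\le3$. For $g+g'=0,1,2$, the equation $\Gamma_j=0$ has the unique solution $(g_j,e_j)=(1,0),(1,1),(0,0)$ respectively. Thus it forces $g_j$ to be the NAND of $g$ and $g'$.

Gather these $m=2n+1+2J$ bits in a vector $z=(z_1,\dots,z_m)$. We identify $z$ with the number $\sum_i z_i2^{i-1}$, and we put $t$ in the most significant positions. Call $z$ *consistent* if all $\Gamma_j(z)$ vanish. Each $t$ has exactly one consistent vector, and these vectors are ordered like the $t$'s. By storing some value and slack bits in complemented form, we arrange that the consistent vector of the last $t$ is $\mathbf 1=(1,\dots,1)$.

Let $D(z)\in[0,2\Delta)$ be the number written on the output gates. Define
$$f(z)=D(z)+2\Delta\sum_{j<J}4^j\,\Gamma_j(z).$$
This is an affine function $f_0+\sum_i f_iz_i$ with integer coefficients, and $f(\mathbf 1)=\Delta$. Let $M$ be the least power of $3$ with $M\ge2\Delta\cdot4^J$.

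**Lemma 6.3.** *For $0\le\delta<2\Delta$, we have $f(z)\equiv\delta\pmod M$ iff $z$ is consistent and $s_t=\delta$.*

*Proof.* Since $|f(z)-\delta|<2\Delta+2\Delta(4^J-1)\le M$, the congruence means $f(z)=\delta$. Reducing modulo $2\Delta$ gives $D(z)=\delta$, hence $\sum_j4^j\Gamma_j(z)=0$. The first nonzero $\Gamma_j(z)$ would then be a multiple of $4$, which is impossible. So $z$ is consistent and $s_t=D(z)=\delta$. The converse is immediate. ∎

**A marked word.** Let $K=2^m$. We shall choose $h_1,\dots,h_L$ among $\mu_0,\mu_1,\mu_2,\nu$. They determine morphisms
$$\Theta_0=\theta_{2K,3K},\qquad\Theta_j(w)=\Theta_{j-1}(h_j(w)).$$
We follow the pair $(A,B)=(\Theta_j(Z),\Theta_j(X))$ as $j$ grows. It starts as $(Y^{2K},Y^{3K-1}X)$. Choosing $\mu_d$ turns it into $(A^2,A^dB)$, and choosing $\nu$ turns it into $(A,B^2)$. Thus $A$ always consists of $Y$'s, $|A|$ is a power of $2$, and $B$ ends with a mark.

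Let $\ell=\lceil\log_2M\rceil$. An *adjustment* is a series $\mu_{d_0},\dots,\mu_{d_{\ell-1}}$ with all $d_i\in\{1,2\}$. Started from $(A,B)$, it prefixes $B$ with $|A|\sum_id_i2^i$ blocks $Y$. The sum ranges over $2^\ell\ge M$ consecutive integers, and $|A|$ is invertible modulo $M$. So an adjustment can give $|B|_Y$ any prescribed residue modulo $M$, and its digits are found in polynomial time.

The sequence $h_1,\dots,h_L$ consists of:

1. for $i=1,\dots,m$ in turn, an adjustment making $|B|_Y\equiv-f_i\pmod M$, then $\mu_0$, then $\nu$;
2. a last adjustment making $|B|_Y\equiv-1-\Delta\pmod M$.

Let $T=\Theta_L(X)$ be the final value of $B$. Define
$$N=\frac{|T|_Y+\Delta+1}{M},\qquad\Pi=(Y^{M-1}X)^N=\theta_{M,M}(X^N).$$

**The chain.** We can now set
$$\mathcal C_\Phi=\mathrm{Src}\,.\,\mathcal G_{h_L}\cdots\mathcal G_{h_1}\,.\,\theta_{2K,3K}^\uparrow\,.\,\theta_{M,M}^\downarrow\,.\,\mathrm{Test}_N.$$
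Informally, the chain generates $T$ and then checks that it contains $\Pi$.

We have $L=O(m\ell)$, and all the integers involved have polynomially many bits. The words $A$, $B$, $T$ and $\Pi$ are never written out. Hence $\mathcal C_\Phi$ is built in polynomial time. Theorem 6.1 follows from Corollaries 6.5 and 6.7 below, which state that
$$\Phi\text{ is true}\iff\mathcal C_\Phi\text{ is solvable}.\tag{Correctness}$$

### 6.2 Correctness of the Reduction

**Lemma 6.4.** *$[\Pi]\sqsubseteq[T]$ iff $\Phi$ is true.*

*Proof.* The word $T$ has $2^m$ marks. Number them from $0$, and let $\mathrm{pos}(z)$ be the number of $Y$'s before mark $z$.

At the $i$-th use of $\nu$, the marks with $z_i=1$ are those of the second copy of $B$. They are shifted by $|B|_Y\equiv-f_i$ with respect to the first copy. Adjustments shift all marks equally. Hence $\mathrm{pos}(z)+f(z)$ is constant modulo $M$. Since $\mathrm{pos}(\mathbf 1)=|T|_Y\equiv-1-\Delta$ and $f(\mathbf 1)=\Delta$, we obtain
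$$\mathrm{pos}(z)\equiv-1-f(z)\pmod M.\tag{2}$$

Run the scan of Fact 2.1 on $T$, consuming the infinite word $(Y^{M-1}X)^\omega$. Let $\delta$ count the marks of $T$ that have consumed a block so far. On reaching mark $z$, the scan has consumed $\mathrm{pos}(z)+\delta$ blocks. The next block is an $X$ iff this number is $-1$ modulo $M$. By (2), mark $z$ therefore increments $\delta$ iff $f(z)\equiv\delta\pmod M$.

By Lemma 6.3 and induction on $z$, the counter $\delta$ evolves exactly as in the climb of $s$. In particular it remains at most $\Delta+1<2\Delta$, so the lemma applies throughout.

In total, the scan consumes $|T|_Y$ blocks plus the height of $s$. This reaches $|\Pi|=|T|_Y+\Delta+1$ iff $\Phi$ is true. ∎

By Corollary 5.3 and Lemma 5.5, for every star word $v$,
$$\theta_{2K,3K}^\uparrow.\theta_{M,M}^\downarrow.\mathrm{Test}_N\ \text{ accepts }[v]\iff[\Pi]\sqsubseteq[\Theta_0(v)].\tag{3}$$

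**Corollary 6.5.** *If $\Phi$ is true, then $\mathcal C_\Phi$ is solvable.*

*Proof.* By Lemma 5.4(1), the transformer $\mathrm{Src}.\mathcal G_{h_L}\cdots\mathcal G_{h_1}$ relates $a$ to $[v]$, where $v=h_1(\cdots h_L(X))$. We have $\Theta_0(v)=T$. Conclude with Lemma 6.4, (3) and the Composition Lemma. ∎

For the converse we must control the runs that make errors.

**Lemma 6.6.** *If $[v]$ is an output of $\mathrm{Src}.\mathcal G_{h_L}\cdots\mathcal G_{h_1}$ on input $a$, then $\Theta_0(v)=T$ or $|\Theta_0(v)|<|\Pi|$.*

*Proof.* Let $p_j=|\Theta_j(Z)|/K$ and $q_j=|\Theta_j(X)|/K$. These are integers, and $|\Theta_j(w)|=K\|w\|_{p_j,q_j}$ for every star word $w$.

We first check that $(p_{j-1},q_{j-1})$ suits $h_j$. The ratio $r=q/p$ starts at $3/2$. Choosing $\mu_d$ turns it into $(r+d)/2$, so adjustments keep it in the open interval $(1,2)$. Choosing $\mu_0$ sends it into $(1/2,1)$. This suits the $\nu$ that follows, and that $\nu$ restores the previous ratio.

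Let $v_L=X$, and let $[v_{j-1}]$ be the output of $\mathcal G_{h_j}$ in the run. The $v_j$ are star words, and $v_0=v$. We have $[v_j]\mathrel{R_{\mathcal G_{h_j}}}[v_{j-1}]$ for all $j$, using closure when $j=L$. By Lemma 5.4(2), for each $j$,
$$\Theta_{j-1}(v_{j-1})=\Theta_j(v_j)\qquad\text{or}\qquad|\Theta_{j-1}(v_{j-1})|\le|\Theta_j(v_j)|-K.$$
If the first case always holds, then $\Theta_0(v)=T$. Otherwise, since $T$ has exactly $K$ marks,
$$|\Theta_0(v)|\le|T|-K=|T|_Y<|\Pi|.\qquad∎$$

**Corollary 6.7.** *If $\mathcal C_\Phi$ is solvable, then $\Phi$ is true.*

*Proof.* Let $[v]$ be the output of $\mathcal G_{h_1}$ in a plan. By (3), $[\Pi]\sqsubseteq[\Theta_0(v)]$. Counting the letters $b$ gives $|\Pi|\le|\Theta_0(v)|$. Hence $\Theta_0(v)=T$ by Lemma 6.6, and Lemma 6.4 applies. ∎

## 7 Macro Plans and Their Size

We now regard a plan as a word whose letters name a cell and one of its rules. A *macro plan* is an acyclic context-free grammar, with one production per nonterminal, that generates a plan. Its *size* is the total length of its right-hand sides.

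**Theorem 7.1.** *For every $k\geq 1$ there is a solvable ternary chain with $O(k)$ cells all of whose macro plans have size $\Omega(2^k)$.*

The chain forces a binary and a ternary counter to run side by side. It is known that interleaving two compressible words can destroy compression [BCR08]. Here we must handle every interleaving that the chain allows.

*Proof.* Consider
$$\mathrm{Src}.(\mathrm{Mul}_3)^k.(\mathrm{Mul}_2)^k.(\mathrm{Div}_3)^k.\mathrm{Test}_{2^k},$$
which is solvable by Lemma 5.5.

Call the copies of $\mathrm{Mul}_2$ and $\mathrm{Div}_3$ *modules* $1,\dots,2k$. Let $\lambda_i=2$ for $i\le k$ and $\lambda_i=1/3$ for $i>k$. *Port* $i$ is the last cell of module $i$, and port $0$ is the cell just before module $1$. Each port is a filter $F_X$, so it alternates between $a$ and $b$. The *zone* consists of all cells from port $0$ to port $2k$.

For a sequence of steps $\pi$, let $n_i(\pi)$ count the moves of port $i$, and let
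$$\varepsilon_i(\pi)=n_i(\pi)-\lambda_in_{i-1}(\pi).$$

Isolate module $i$ together with port $i-1$, and let that port alternate freely. The result is one of two fixed finite transition systems. Call a path in it *complete* if it starts and ends with all cells at $a$. By Lemma 5.5, complete paths satisfy $\varepsilon_i\le0$.

Fix a plan $\pi$. It has $n_0(\pi)\le2\cdot3^k$ and $n_{2k}(\pi)\ge2\cdot2^k$. Since $\prod_i\lambda_i=(2/3)^k$, all these inequalities are tight. Thus $\varepsilon_i(\pi)=0$ for all $i$, and $n_k(\pi)=2\cdot6^k$. We prove three claims about a factor $\pi'$ of $\pi$, with constants independent of $k$.

*(i) We have $|\varepsilon_i(\pi')|=O(1)$.* The projection of $\pi'$ on the isolated module is part of a complete path. As the system is fixed and finite, it can be completed with $O(1)$ steps at each end. So $\varepsilon_i(\pi')$ is bounded above by a constant. The same holds for the parts of $\pi$ before and after $\pi'$, and the three values sum to $0$.

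*(ii) If $\pi'$ starts and ends with the same configuration of the zone, then $2\cdot6^k$ divides $n_k(\pi')$.* Removing $\pi'$ from the projection of $\pi$ gives a complete path, and so does repeating it. Hence $\varepsilon_i(\pi')=0$ for all $i$, and
$$n_k(\pi')=2^kn_0(\pi')=3^kn_{2k}(\pi').$$
Both $n_0(\pi')$ and $n_{2k}(\pi')$ are even, which gives the claim.

*(iii) There is a constant $\kappa\ge1$ such that $n_k(\pi')\le\kappa3^k$ whenever some cell of the zone rests throughout $\pi'$.* No cell can move more than twice while its predecessor rests. Modules have bounded length, so the first port at or after the resting cell makes $O(1)$ moves. By (i), each module between that port and port $k$ multiplies the bound by at most $3$ and adds a constant. There are at most $k$ such modules.

Now take a macro plan of size $S$ for $\pi$. Call a node of its derivation tree *heavy* if its factor has $n_k>\kappa3^k$. By (iii), this factor moves every cell of the zone. Each step names the value that it leaves, so the factor determines the configuration of the zone at its start.

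Suppose that two heavy nodes carry the same nonterminal. Their factors are equal and disjoint. The factor between their starting points satisfies the hypothesis of (ii), and it has $0<n_k<2\cdot6^k$. This is a contradiction.

So heavy nodes carry distinct nonterminals, and they have at most $S$ children in all. The factors of the maximal non-heavy nodes partition $\pi$, and there are at most $S$ of them. Therefore $S\cdot\kappa3^k\ge2\cdot6^k$. ∎

## 8 Conclusion

Together with [BD03], our results classify chains by domain size. With two values, plan existence is polynomial. With three or more, it is PSPACE-complete, and even macro plans can be exponentially large. Both lower bounds use a fixed finite stock of cells and a fully specified goal.

The compositional viewpoint of [CS10] keeps the reduction manageable. Its correctness proof handles interleavings once, in Proposition 3.1, and then reasons about subwords and weights.

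Our chains use different rules in different cells. We do not know whether reachability remains hard when all cells follow one and the same three-valued rule.

## A Proof of Fact 2.1

Call a *matching* a strictly increasing map from the blocks of $w$ to those of $w'$ that sends $Y$'s to $Y$'s. A matching clearly yields $[w]\sqsubseteq[w']$.

Conversely, take an embedding of $[w]$ in $[w']$. Send each block of $w$ to the block of $w'$ that receives its last letter. A $Y$ goes to a $Y$, since only $Y$ contains $c$. The next block of $w$ begins with $a$, and $a$ occurs in a block only in first position. So that next block is embedded entirely in later blocks of $w'$, and the map is a matching.

A successful scan defines a matching. Conversely, given any matching, induction on $j$ shows that the scan consumes the $j$-th block of $w$ no later than at its image. ∎

## B Proof of Lemma 5.2

Write $\iota$ for $\iota_{xy}$. Clearly $u\sqsubseteq\iota(u)$, and $\iota(u)$ has no factor $xy$. In a word with no factor $xy$, there is a $z$ between any $x$ and any later $y$. Hence
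$$u\sqsubseteq w\ \text{ and }\ w\text{ has no factor }xy\quad\Longrightarrow\quad\iota(u)\sqsubseteq w.\tag{4}$$
Taking $w=\iota(u')$, where $u\sqsubseteq u'$, shows that $\iota$ is monotone.

**Deletion.** By Lemma 5.1, $u\mathrel{R_{\mathrm{Del}_{xy}}}v$ iff $v\sqsubseteq v'\sqsubseteq u$ for some $v'\in W$ with no factor $xy$. By (4), this implies $\iota(v)\sqsubseteq u$. For the converse, take $v'=\iota(v)$.

**Insertion.** The cell can output $\iota(u)$. It copies its input, and passes through $z$ whenever the input goes from $x$ to $y$. It remains to embed an arbitrary output in $\iota(u)$.

View the positions of $u$ as positions of $\iota(u)$. Along the run, we assign to each output letter a position that carries the same letter and is not beyond the current input position.

- The initial $a$ gets the first position.
- A letter produced by a filter rule gets the current input position.
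- Suppose that a $z$ is produced by the extra rule $x\xrightarrow{y}z$. The preceding output letter $x$ has a position before the current one, and the current one carries $y$. Some position between them carries $z$, and we assign it.

The assigned positions never decrease. Adjacent output letters differ, so the positions increase strictly. Thus the output is a subword of $\iota(u)$. ∎
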